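\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\cO{{\mathscr O}}
\newcommand\cI{{\mathscr I}}
\newcommand\cT{{\mathscr T}}
\newcommand\cN{{\mathscr N}}
\newcommand\cE{{\mathscr E}}
\newcommand\cF{{\mathscr F}}
\newcommand\cM{{\mathscr M}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\pic{\operatorname{Pic}}
\newcommand\dv{\operatorname{div}}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Surfaces through a general canonical curve]{The surfaces of degree at most $5g/2$ through a general canonical curve}
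\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A canonical curve of genus $g$ lies on cones of degree $2g-3$ and $2g-2$. We prove that for a general curve of large genus, the least degree of any other surface containing it is $\lfloor (5g-5)/2\rfloor$. We also find all the surfaces of degree at most $5g/2$ through such a curve: each is obtained by joining the curve to a point or to a line. No assumption is made on their singularities. Finally, we show that $2g-3$ is the least degree of a surface through a general canonical curve precisely when $g\ge 10$.
\end{abstract}

\maketitle

\section{Statement of the main result}
Our ground field is $\CC$. Surfaces are reduced and irreducible, but may have arbitrary singularities. Fix a smooth nonhyperelliptic curve $C$ of genus $g\ge 4$, put $V:=H^0(C,K_C)$ and identify $C$ with its image in the space $\PP\cong\PP^{g-1}$ of hyperplanes of $V$. A surface in $\PP$ containing $C$ has degree at least $g-2$, and by the Enriques--Petri theorem this value occurs only for trigonal curves and plane quintics. The curves lying on a surface of degree $g-1$, $g$ or $g+1$ are described in \cite{BCN,Cas1,Cas2}, and tetragonal curves lie on surfaces of degree about $3g/2$ or less \cite{DZ}. The problem of finding the surfaces of low degree through a \emph{general} canonical curve goes back to Ciliberto and Harris \cite{CH}. The obvious ones are the cones over $C$, which have degree $2g-3$ or $2g-2$ according as the vertex is on $C$ or not; these are used by Iliev and Ranestad \cite{IR} in the study of apolar cubics. Our main theorem says what comes after the cones.

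Its statement involves the following construction. Given a line $\ell\subset\PP$ and a morphism $\phi\colon C\to\ell$, we write $S_\phi$ for the closure of the union of the lines joining $x$ to $\phi(x)$, where $x\in C$ and $x\neq\phi(x)$. This is a surface containing $C$. For constant $\phi$ it is a cone.

\begin{theorem}\label{main}
Let $C\subset\PP$ be a general canonical curve of genus $g\ge 4$. Then:
\begin{enumerate}
\item for $g$ sufficiently large, every surface of degree at most $5g/2$ which contains $C$ is of the form $S_\phi$;
\item for $g$ sufficiently large, the least degree of a surface which contains $C$ and is not a cone is $\lfloor (5g-5)/2\rfloor$;
\item the least degree of a surface which contains $C$ is $2g-3$ if and only if $g\ge 10$.
\end{enumerate}
\end{theorem}

So in large genus no integer strictly between $2g-2$ and $\lfloor (5g-5)/2\rfloor$ is the degree of a surface through $C$. The genus bound in (i) and (ii) is explicit, but very large (Remark \ref{genus}). We know of no earlier classification in this range of degrees, in which surfaces of general type have to be taken into account. As to (iii), we have not been able to consult the text of \cite{CH}, and we claim no priority for the value $2g-3$ in large genus: the point of (iii) is the exact range of $g$. No result of \cite{CH} is used below.

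The proof consists in restricting equations of $C$ to the surface. The quadrics through $C$, together with hypersurfaces that are very singular along $C$, force $C$ to have large self-intersection on a resolution, unless that resolution has irregularity at least $g$. On a regular surface, a curve of such self-intersection cannot be deformed along with the surface in $3g-3$ independent directions.

\section{Proof of the theorem}
Call a curve \emph{generic} if its point in $\cM_g$ lies on no proper closed subvariety defined over $\Qbar$. Only surfaces and morphisms of bounded degree will occur, so the properties to be proved define constructible subsets of $\cM_g$ over $\Qbar$. We may therefore assume that $C$ is generic, and do so from now on. Then $C$ has no nontrivial automorphisms and its Jacobian $J(C)$ is simple. In particular $C$ has no map of degree $>1$ onto an irrational curve. By the Brill--Noether theorem, $h^0(L)h^1(L)\le g$ for every line bundle $L$ on $C$, and the gonality of $C$ is
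\[
\gamma:=\lfloor (g+3)/2\rfloor .
\]
The map $\sym^2V\to H^0(2K_C)$ is onto (Noether), and for $g\ge5$ the ideal of $C$ is generated by quadrics (Petri). We refer to \cite{ACGH} and \cite{BHPV} for standard facts on curves and surfaces.

We begin with two lemmas about $C$ on an abstract surface. The first is a variant of an inequality of Sernesi \cite{Ser} for general curves moving in a linear system. We need it also for curves that do not move.

\begin{lemma}\label{deform}
Let $g\ge10$ and let $Y$ be a smooth projective surface with $q(Y)=0$ which contains $C$. Put $K:=K_Y$, $\chi:=\chi(\cO_Y)$ and $\cN:=\cO_C(C)$. Suppose that $C^2>0$ and that $C\cdot E\ge2$ for every $(-1)$-curve $E$. Then
\[
\tfrac13(C^2+2g-2)-10\chi\ \le\ h^0(\Omega^1_Y(K+C))\ \le\ h^0(\Omega^1_Y(K))+h^1(\cN),
\]
and the middle term is zero if $\dim|C|\ge2$.
\end{lemma}

\begin{proof}
Since $C$ is nef, the cone theorem shows that if $aK+C$ is not nef, where $a\in\{2,3\}$, then it is negative on a $(-1)$-curve, on the fibre of a ruling over $\PP^1$, or on a line of $Y=\PP^2$. The last two cases would give a $g^1_5$ or a $g^2_8$ on $C$, and neither exists for $g\ge10$. Hence $2K+C$ is nef. If $3K+C$ is negative on a $(-1)$-curve, we contract that curve and repeat the argument with the image of $C$, which is again nef. The process ends with a nef class, and $3K+C$ is the sum of its pull-back and an effective divisor. Using $K\cdot C=2g-2-C^2$, we find that
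\[
0\le(2K+C)(3K+C)=6K^2+10g-10-4C^2 .
\]
Riemann--Roch then gives
\[
\chi(\cT_Y(-C))=2K^2-10\chi+4g-4-C^2\ \ge\ \tfrac13(C^2+2g-2)-10\chi .
\]
As $Y$ is regular, $K+C$ is effective. So $\cT_Y(-C)\cong\Omega^1_Y(-K-C)$ embeds in $\Omega_Y^1$ and has no sections. Thus $\chi(\cT_Y(-C))\le h^2(\cT_Y(-C))=h^0(\Omega^1_Y(K+C))$, which proves the first inequality.

Spread out $(Y,C)$ to a smooth family of pairs over a smooth $\Qbar$-variety, of which it is a geometric generic fibre. The base dominates $\cM_g$, because $C$ is generic. By generic smoothness, the Kodaira--Spencer map to $H^1(\cT_C)$ is onto, and hence so is $H^1(\cT_Y(-\log C))\to H^1(\cT_C)$. The exact sequence
\[
0\to\cT_Y(-C)\to\cT_Y(-\log C)\to\cT_C\to0
\]
shows that $H^2(\cT_Y(-C))\to H^2(\cT_Y(-\log C))$ is injective. Dually,
\begin{equation}\label{log}
H^0(\Omega^1_Y(\log C)(K))=H^0(\Omega^1_Y(K+C)).
\end{equation}
The second inequality now follows from the residue sequence, since $h^0(K|_C)=h^1(\cN)$.

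Identity \eqref{log} says that every section of $\Omega^1_Y(K+C)$ annihilates the tangent lines of $C$. A very general member of $|C|$ is also a smooth generic curve, so the same holds for its tangent lines. If $\dim|C|\ge2$, then $|C|$ defines a generically finite map, as its general member is irreducible. The members through a general point of $Y$ then have varying tangent line at that point, and so the section is zero.
\end{proof}

\begin{lemma}\label{selfint}
Put $\varepsilon:=1/2000$. For $g$ sufficiently large, we have $C^2<(1-\varepsilon)g$ on every smooth projective surface $Y\supset C$ with $q(Y)=0$.
\end{lemma}

\begin{proof}
Suppose that $C^2\ge(1-\varepsilon)g$. Contracting a $(-1)$-curve $E$ with $C\cdot E\le1$ keeps $C$ smooth and does not decrease $C^2$, so we may assume that Lemma \ref{deform} applies.

For $g\ge24$ the space $\cM_g$ is of general type \cite{HM,EH}, so no rational curve passes through $[C]$. A pencil in $|C|$ containing $C$ would therefore have constant moduli. As $C$ has no automorphisms, $Y$ would be birational to $C\times\PP^1$, contrary to $q(Y)=0$. Hence $h^0(\cO_Y(C))=1$, and so $h^0(\cN)=0$ and $h^1(\cN)=g-1-C^2\le\varepsilon g$. Furthermore $(K-C)\cdot C<\gamma$ and $(K-2C)\cdot C<0$, so that
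\[
p_g(Y)\le h^0(K|_C)+h^0((K-C)|_C)+h^0(K-2C)\le\varepsilon g+1 .
\]
Thus $\chi\le\varepsilon g+2$, and Lemma \ref{deform} gives $h^0(\Omega^1_Y(K))\ge(1-12\varepsilon)g-21$. Since $1202\,\varepsilon<1$, we get a contradiction for large $g$ once we show that
\[
h^0(\Omega^1_Y(K))\le1190\,\chi .
\]
Both sides are birational invariants, so we pass to a minimal model $Y_0$, with canonical class $K_0$. Note that $\chi\ge1$. For a rational, K3 or Enriques surface the left side is zero.

Let $Y_0$ be of general type. As $|5K_0|$ is birational, there are sections $s_0,s_1,s_2$ of $5K_0$ such that the forms $\theta_i:=s_0^2\,d(s_i/s_0)\in H^0(\Omega^1_{Y_0}(10K_0))$ satisfy $\theta_1\wedge\theta_2\ne0$. Taking the exterior product with $\theta_1$ and $\theta_2$ embeds $H^0(\Omega^1_{Y_0}(K_0))$ in $H^0(12K_0)^{\oplus2}$. This space has dimension $2(\chi+66K_0^2)$, which is at most $1190\chi$ because $K_0^2\le9\chi$.

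Finally let $Y_0$ have Kodaira dimension one. Let $f\colon Y_0\to\PP^1$ be its elliptic fibration, with fibre $F$ and multiple fibres $m_1F_1,\dots,m_sF_s$, so that $K_0\sim(\chi-2)F+\sum(m_i-1)F_i$. The image $C_0$ of $C$ satisfies $C_0\cdot F\ge\gamma>g/2$ and $K_0\cdot C_0\le K\cdot C<2g$. Hence $\chi-2+s/2<4$, and so $s\le9$. There are at most $12\chi+s$ nonreduced fibres, so the saturation of $f^*\Omega^1_{\PP^1}$ in $\Omega^1_{Y_0}$ embeds in $\cO((12\chi+s-2)F)$. Exterior product with $df$ maps $H^0(\Omega^1_{Y_0}(K_0))$ to $H^0(2K_0+2F)$, and its kernel thus embeds in $H^0(K_0+(12\chi+s-2)F)$. As $(\chi+s-2)F-K_0$ is effective, we obtain $h^0(\Omega^1_{Y_0}(K_0))\le15\chi+4s\le 1190\chi$.
\end{proof}

Now let $g\ge10$ and let $S\subset\PP$ be a surface of degree $d$ containing $C$. We denote by $\bar S$ its normalization and by $Y$ the minimal resolution of $\bar S$. Let $H$ be the pull-back to $Y$ of a general hyperplane section. It is a smooth irreducible curve, whose genus $\pi$ satisfies
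\begin{equation}\label{castelnuovo}
q(Y)\le\pi\le\sum_{i\ge1}\max\{0,\ d-1-i(g-3)\},\qquad K_Y\cdot H=2\pi-2-d .
\end{equation}
The upper bound is Castelnuovo's. The lower bound comes from the vanishing of $H^1(\cO_Y(-H))$, which holds because $H$ is nef and big.

Choose a sequence of blow-ups $X\to Y$ such that $\cI_C\cdot\cO_X=\cO_X(-Z)$ for a divisor $Z$. We write $H$ also for its pull-back to $X$ and put
\[
D:=2H-Z .
\]
The direct image of $Z$ in $\PP$ is $mC$ for some integer $m\ge1$. Hence
\begin{equation}\label{numbers}
H\cdot Z=m(2g-2),\qquad H\cdot D=2d-m(2g-2),\qquad Z^2=D^2+m(8g-8)-4d .
\end{equation}

\begin{lemma}\label{quadrics}
The system $|D|$ has no base points, and the restriction map $H^0(X,D)\to H^0(H,D|_H)$ has rank at least $\min\{d,2g-5\}-g+2$.
\end{lemma}

\begin{proof}
The first assertion holds because $C$ is cut out by quadrics. Let $\Lambda\cong\PP^{g-3}$ be defined by general $l_1,l_2\in V$, where $l_1$ defines $H$. The quadrics through $C$ restrict to a subspace of $H^0(\cO_\Lambda(2))$ with quotient $H^0(2K_C)/(l_1V+l_2V)$. By the base point free pencil trick, this quotient has dimension $(3g-3)-(2g-1)=g-2$. The set $S\cap\Lambda$ is disjoint from $C$ and consists of $d$ points in linearly general position, so it imposes at least $\min\{d,2g-5\}$ conditions on $H^0(\cO_\Lambda(2))$. It therefore imposes at least $\min\{d,2g-5\}-(g-2)$ conditions on the quadrics through $C$.
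\end{proof}

The next lemma takes care of the singular points of $S$ on $C$.

\begin{lemma}\label{local}
Suppose that $m=1$. Then $Y$ contains a curve which maps isomorphically onto $C$. If we denote it again by $C$, then $C^2\ge Z^2$. If moreover $Z^2>0$ and $q(Y)<g$, then $q(Y)=0$.
\end{lemma}

\begin{proof}
We have $Z=C_X+Z'$, where $C_X$ maps birationally onto $C$ and $Z'$ is contracted in $\bar S$. Since $C$ is smooth, $C_X$ and its images $C\subset Y$ and $\bar C\subset\bar S$ are isomorphic to $C$. For $x\in\bar S$, let $Z_x$ and $K_x$ be the parts of $Z'$ and of the relative canonical divisor $K_{X/Y}$ which lie over $x$. We have
\[
Z^2=C_X^2+\sum_x(Z_x\cdot C_X+Z\cdot Z_x),\qquad C^2=C_X^2+\sum_xK_x\cdot C_X,
\]
the latter by adjunction. So it suffices to show that for every $x$,
\begin{equation}\label{pointwise}
Z_x\cdot C_X+Z\cdot Z_x\le K_x\cdot C_X .
\end{equation}
This is trivial if the fibre $X_x$ is a point. It is also clear if $x\notin\bar C$, because $Z\cdot Z_x=-D\cdot Z_x\le0$. In the remaining case we work over a small analytic neighbourhood of $x$.

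Let $t$ be a function on $\bar S$ which restricts to a coordinate on $\bar C$ centred at $x$, and let $u,v$ be general linear combinations of generators of $\cI_C\cdot\cO_{\bar S,x}$. On $X$ we then have $\dv(u)=Z+R$ and $\dv(v)=Z+R'$, where $R$ has no component in $X_x$ and is disjoint from $R'$ and from $C_X$. In particular the common zero set of $u$ and $v$ in $\bar S$ is $\bar C$. So
\[
\psi:=(t,u,v)\colon(\bar S,x)\to(\CC^3,0)
\]
is finite, and its image is a hypersurface containing the $t$-axis. Let $G$ be a reduced equation of it. A general point of the $t$-axis has only one preimage, and $t,u$ are local coordinates at that preimage. Hence $\psi$ is bimeromorphic onto its image, and $G_v:=\partial G/\partial v$ is not identically zero on the $t$-axis. Write $G(t,0,v)=vG_0(t,v)$ and let $w$ be the order at $t=0$ of $G_0(t,0)=G_v(t,0,0)$.

The direct image of $\dv(u)$ is the divisor of $vG_0$ in the plane $u=0$, so the direct image of $R$ is the divisor of $G_0$. Since $\dv(u)\cdot Z_x=0$, we get
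\begin{equation}\label{w}
-Z\cdot Z_x=R\cdot Z_x=R\cdot\dv(v)=\dim\CC\{t,v\}/(G_0,v)=w .
\end{equation}

The form $dt\wedge du/G_v$ generates the dualizing sheaf of the hypersurface. Let $\omega$ be its pull-back and $-\Delta$ the divisor of $\omega$ on $Y$. The nonexceptional part of $\Delta$ is the conductor divisor of $\psi$, so it is effective, and it does not contain $C$. As the resolution is minimal, $\Delta\cdot E=-K_Y\cdot E\le0$ for every curve $E\subset Y$ over $x$. The intersection matrix of these curves is negative definite, and it follows that $\Delta$ is effective. The divisor of $\omega$ on $X$ is $K_x$ minus the pull-back of $\Delta$, and so its intersection number with $C_X$ is at most $K_x\cdot C_X$.

This number can also be computed directly. Take coordinates $(t,y)$ on $X$ at the point $C_X\cap X_x$ such that $C_X$ is given by $y=0$. Then $u=yz$, where $z$ is a local equation of $Z_x$, and along $C_X$ we have $\omega=(z/G_v)\,dt\wedge dy$. So the number equals $Z_x\cdot C_X-w$. Together with \eqref{w} this proves \eqref{pointwise}.

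Finally, if $C^2>0$, then $C$ is nef and big, so $H^1(\cO_Y)$ injects into $H^1(\cO_C)$. The Albanese variety of $Y$ is then a quotient of the simple abelian variety $J(C)$, and has dimension $0$ or $g$.
\end{proof}

\begin{corollary}[Theorem \ref{main}, part (iii)]\label{least}
For $g\ge10$ the least degree of a surface containing $C$ is $2g-3$. For $4\le g\le9$ it is smaller.
\end{corollary}

\begin{proof}
For $g=4,\dots,9$, the curve $C$ has a nodal plane model of degree $e=5,6,6,7,8,8$, with $\delta=2,5,4,8,13,12$ nodes. The adjoint curves of degree $e-3$ map the plane onto a surface containing $C$, of degree at most $(e-3)^2-\delta=2,4,5,8,12,13$. In each case this is less than $2g-3$.

Let $g\ge10$. A cone with vertex on $C$ has degree at most $2g-3$, so we must exclude $d\le2g-4$. In that case \eqref{numbers} and the nefness of $D$ give $m=1$ and $Z^2\ge8$. By \eqref{castelnuovo} we have $q(Y)\le g-1$ and $K_Y\cdot H\le0$, the latter being strict unless $d=2g-4$. So $q(Y)=0$ by Lemma \ref{local}.

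Suppose that $Y$ is not rational, so that its Kodaira dimension is nonnegative. Every $(-1)$-curve of $Y$ has positive degree with respect to $H$. Hence $K_Y\cdot H\le0$ forces $Y$ to be minimal, with $K_Y\cdot H=0$ and $d=2g-4$. By the Hodge index theorem $K_Y$ is numerically trivial, and $g\le h^0(H)=\chi(\cO_Y)+g-2$ shows that $Y$ is a K3 surface. Its Picard number is at least two, as $C^2=C\cdot H=2g-2\neq H^2$. Curves of genus $g$ on such surfaces depend on at most $18+g$ moduli, which is less than $3g-3$ for $g\ge11$. A general curve of genus $10$ lies on no K3 surface at all \cite{Muk}. So $Y$ is rational.

We claim that $|D|$ does not map $X$ onto a curve. Otherwise $D\sim aF$, where $F$ is a fibre of a morphism $X\to\PP^1$ and $a=h^0(D)-1\ge1$. We have $aH\cdot F=2d-2g+2$. By Lemma \ref{quadrics}, $a\ge d-g+1$ if $d\le 2g-5$ and $a\ge g-4$ if $d=2g-4$. Either way $H\cdot F\le2$. Then $C_X$ is not in a fibre and $\gamma\le C_X\cdot F\le Z\cdot F=2H\cdot F\le4$, which is false.

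So either $D\sim0$, or $|D|$ maps $X$ onto a nondegenerate surface. In both cases $D^2\ge h^0(D)-2$. Lemmas \ref{quadrics} and \ref{local} now give
\[
C^2\ \ge\ Z^2\ \ge\ \min\{d,2g-5\}-g+8g-8-4d\ \ge\ g+3 .
\]
This remains true after contracting successively the $(-1)$-curves $E$ with $C\cdot E\le1$. On the resulting surface $\dim|C|\ge C^2-g+1\ge4$, so Lemma \ref{deform} yields $C^2\le32-2g$. Hence $3g\le29$, a contradiction.
\end{proof}

For larger $d$ the quadrics do not give enough information, and we supplement them with determinantal equations. For $L\in\pic^{g-1}(C)$, the Petri map
\[
\mu_L\colon H^0(L)\otimes H^0(K_C-L)\to V
\]
can be regarded as a matrix $A_L$ of linear forms on $\PP$. At $\xi\in V^*=H^1(\cO_C)$ it is the matrix of the cup product $\xi\colon H^0(L)\to H^1(L)$. Locally along $C$ it is the sum of a matrix of rank at most one and a matrix with entries in $\cI_C$. So its minors of size $k+1$ are sections of $\cI_C^k(k+1)$. For $k=1$ these are the quadrics of rank at most four studied in \cite{AH,Gr2}; for curves of high degree, matrices of this kind were considered in \cite{EKS}. We have to control the common zeros of these minors, and begin by producing suitable line bundles.

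\begin{lemma}\label{bundle}
Let $n\ge2$ and $g\ge9n^7$. Then there is an $L\in\pic^{g-1}(C)$ with $h^0(L)=n$ for which the multiplication map
\begin{equation}\label{mult}
\sym^2H^0(L)\otimes\sym^2H^0(K_C-L)\to H^0(2K_C)
\end{equation}
is injective.
\end{lemma}

\begin{proof}
Let $p\in C$ be general. We use the following case of \cite[Theorem 1.1 and Proposition 1.2]{EH}. Given $0\le c_0<\dots<c_{g-1}\le 2g-1$, of weight $w=\sum(c_i-i)$, the line bundles of degree $2g-1$ whose vanishing sequence at $p$ is at least $(c_i)$ form a nonempty locus of dimension $g-w$ if $w\le g$, and there are none if $w>g$. In particular, every such sequence of weight at most $g$ is the exact vanishing sequence of some line bundle.

For $0\le i<n$ put $a_i:=2ni^2+i<2n^3$ and $b_i:=4n^3a_i$. In the set $\{0,\dots,g-1\}$ replace the numbers $g-1-b_i$ by the numbers $g+a_i$. The resulting sequence has weight $\sum(a_i+b_i+1)\le9n^7$, so it is the vanishing sequence of a line bundle $L(gp)$ with $\deg L=g-1$. The vanishing orders at $p$ of the sections of $L$ are then the $a_i$. By Riemann--Roch,
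\[
h^0(K_C-L-jp)=h^0(L+jp)-j=\#\{i: b_i\ge j\}\qquad(0\le j\le g),
\]
so those of $K_C-L$ are the $b_i$. The number $a_i+a_j+b_k+b_l$ determines $a_i+a_j$ and $a_k+a_l$, and $a_i+a_j$ determines $i+j$ and $i^2+j^2$. So it determines the unordered pairs $\{i,j\}$ and $\{k,l\}$. Thus \eqref{mult} takes a basis to sections with distinct orders at $p$.
\end{proof}

\begin{lemma}\label{secant}
Let $k\ge1$ and $g\ge9(k+5)^7$. If all the matrices $A_L$ have rank at most $k$ at a point $[\xi]\in\PP$, then $[\xi]$ lies in the linear span of an effective divisor on $C$ of degree at most $g/5$.
\end{lemma}

\begin{proof}
Put $n:=k+5$ and let $W$ be the set of line bundles as in Lemma \ref{bundle}. It is open in $W^{n-1}_{g-1}(C)$. For $L\in W$ the map $\mu_L$ is injective, so $W$ is smooth at $L$ and $T_LW\subset H^1(\cO_C)$ is the annihilator of the image of $\mu_L$ \cite[Chapter IV, \S4]{ACGH}. Let
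\[
0\to\cO_C\xrightarrow{\ e\ }\cF\xrightarrow{\ e\wedge\ }\cO_C\to0
\]
be the extension with class $\xi$. Choose $L\in W$ for which the rank of $A_L$ at $\xi$ is maximal, and put $V_1:=H^0(L)$ and $V_2:=H^0(K_C-L)$. The images $U_1\subset V_1$ of $H^0(\cF\otimes L)$ and $U_2\subset V_2$ of $H^0(\cF\otimes(K_C-L))$ have dimension at least $n-k=5$.

The function $h^0(\cF\otimes-)$ is constant on $W$ near $L$. So every $\sigma\in H^0(\cF\otimes L)$ extends along every $\eta\in T_LW$, which means that $\eta\cup\sigma=0$ in $H^1(\cF\otimes L)$. For $\tau\in H^0(\cF\otimes(K_C-L))$ it follows that $\eta$ annihilates $\sigma\wedge\tau\in V$. Hence $\sigma\wedge\tau$ is in the image of $\mu_L$, and we regard it as an element of $V_1\otimes V_2$.

Take a nonzero $t\in U_2$ and then a general $s\in U_1$. Choose $s'\in U_1$ independent of $s$ and $t'\in U_2$ independent of $t$, and let $\sigma,\sigma',\tau,\tau'$ be lifts of $s,s',t,t'$. In a local frame $(e,e')$ of $\cF$ with $e\wedge e'=1$ we have $\sigma=\alpha e+se'$ and $\tau=\beta e+te'$, so that $(\sigma\wedge\tau)/st=\alpha/s-\beta/t$. This formula and its three analogues give
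\[
s't'(\sigma\wedge\tau)-st'(\sigma'\wedge\tau)-s't(\sigma\wedge\tau')+st(\sigma'\wedge\tau')=0
\]
in $H^0(2K_C)$. Since \eqref{mult} is injective, the identity holds in the polynomial ring $\sym(V_1\oplus V_2)$. There $(s,t)$ is a prime ideal which contains neither $s'$ nor $t'$. Hence $\sigma\wedge\tau=at-sb$ for some $a\in V_1$ and $b\in V_2$. After replacing $\sigma$ by $\sigma-ae$ and $\tau$ by $\tau-be$, we have $\sigma\wedge\tau=0$.

So $\sigma$ and $\tau$ generate the same line subbundle of $\cF$. It maps isomorphically onto a subsheaf $\cO_C(-T)$ of the quotient $\cO_C$, and both $s$ and $t$ vanish on $T$. The extension splits over $\cO_C(-T)$, so $\xi$ vanishes on $H^0(K_C-T)$. In other words, $[\xi]$ lies in the span of $T$. As $s$ was chosen general after $t$, at each zero of $t$ it has the least vanishing order occurring in $U_1$. Therefore all of $U_1$ vanishes on $T$. Thus $h^0(L-T)\ge5$ and $h^1(L-T)\ge5+\deg T$, and the Brill--Noether theorem gives $5(5+\deg T)\le g$.
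\end{proof}

\begin{corollary}\label{irregular}
If $g$ is sufficiently large and $d\le5g/2$, then $q(Y)\ge g$.
\end{corollary}

\begin{proof}
Take $k:=10^4$. Suppose first that all minors of size $k+1$ of all the $A_L$ vanish on $S$. By Lemma \ref{secant} there is a least integer $r\le g/5$ such that $S$ is contained in the union of the spans of the effective divisors of degree $r$. A divisor of degree at most $2r<\gamma$ imposes independent conditions on $V$. So the spans of two divisors of degree $r$ meet in the span of their greatest common divisor, and a general point of $S$ lies in only one such span. This defines a rational map from $Y$ to $\sym^rC$, which is not constant since $S$ spans $\PP$. As $\sym^rC$ injects into $J(C)$ and $J(C)$ is simple, we get $q(Y)\ge g$.

If some minor does not vanish on $S$, then $(k+1)H-kZ$ is effective. Intersecting it with $H$ gives $(k+1)d\ge km(2g-2)$, so that $m=1$. Intersecting it with the nef divisor $D$ gives
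\[
(k+1)(2d-2g+2)\ \ge\ kD\cdot Z=k(4g-4-Z^2).
\]
Since $2d-2g+2\le3g+2$, Lemma \ref{local} shows that for large $g$,
\[
C^2\ \ge\ Z^2\ \ge\ g-6-(3g+2)/k\ \ge\ (1-\varepsilon)g .
\]
So $q(Y)\neq0$ by Lemma \ref{selfint}, and then $q(Y)\ge g$ by Lemma \ref{local}.
\end{proof}

We are left with very irregular surfaces. For these we use the following consequence of Clifford's theorem and Riemann--Roch:
\begin{itemize}
\item[$(*)$] on a curve of genus at least $g$, a line bundle with at least $r+1$ independent sections, where $0\le r\le g$, has degree at least $2r$.
\end{itemize}

\begin{lemma}\label{scroll}
Let $g$ be sufficiently large and $d\le5g/2$. Then there exist a vector bundle $\cE$ on $C$ of rank two and degree $d$, and surjections $V\otimes\cO_C\to\cE\to K_C$ whose composite is the evaluation map, such that $S$ is the image of $\PP(\cE)\to\PP$.
\end{lemma}

\begin{proof}
By Corollaries \ref{least} and \ref{irregular} we have $d\ge2g-3$ and $q(Y)\ge g$. So \eqref{castelnuovo} gives
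\[
g\le\pi\le2d-3g+7\le2g+7,\qquad K_Y\cdot H\le 3d-6g+12\le 3g/2+12 .
\]
Lemma \ref{quadrics} and $(*)$ show that $H\cdot D\ge2g-8$. By \eqref{numbers} this implies $m=1$, so $C$ lifts to $Y$.

Suppose that $Y$ is not birationally ruled. Then $\chi(\cO_Y)\ge0$, so $p_g(Y)\ge g-1$. We claim that $h^0(K_Y|_H)\ge g-1$. This is clear if $K_Y-H$ is not effective. Otherwise let $j\ge1$ be maximal such that $K_Y-jH$ has a nonzero section. That section is not identically zero on $H$, so $h^0(K_Y|_H)\ge h^0(jH|_H)\ge g-1$. Now $(*)$ gives $K_Y\cdot H\ge2g-4$, which is impossible for large $g$.

So there is a morphism $f\colon Y\to B$ onto a smooth curve of genus $q(Y)\ge g$, with general fibre $F\cong\PP^1$. Put $\nu:=H\cdot F$. The Hurwitz formula gives $\pi-1\ge\nu(g-1)$, so $\nu\le2$. As $Y\to S$ is birational, $F$ maps onto a line if $\nu=1$ and onto a smooth conic if $\nu=2$. The image $\cE$ of $V\otimes\cO_B\to f_*\cO_Y(H)$ is thus a globally generated bundle of rank $\nu+1$ with $h^0(\cE)\ge g$, and $Y\to\PP$ factors through $\PP(\cE)$.

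Suppose that $\nu=2$. Two general sections of $\cE$ span a trivial subbundle with quotient $\det\cE$. So $h^0(\det\cE)\ge g-2$, and $\deg\cE\ge2g-6$ by $(*)$. The image of $Y$ in $\PP(\cE)$ is defined by a section of $\sym^2\cE\otimes M^{-1}$ for some line bundle $M$ on $B$, and $d=2\deg\cE-\deg M$. The discriminant is a nonzero section of $(\det\cE)^2\otimes M^{-3}$, so $3\deg M\le2\deg\cE$. Hence $d\ge\frac43\deg\cE\ge\frac83(g-3)$, which exceeds $5g/2$ for large $g$.

Therefore $\nu=1$, the map $Y\to\PP(\cE)$ is birational and $d=\deg\cE$. The curve $C\subset Y$ is not rational, so it maps onto $B$, and this map is an isomorphism because $B$ has genus at least $g$. Restriction to $C$ gives the surjection $\cE\to K_C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) is Corollary \ref{least}. For the other two parts let $g$ be large, let $d\le5g/2$, and let $\cE$ be as in Lemma \ref{scroll}. The kernel $L$ of $\cE\to K_C$ has degree $d-2g+2$, which lies between $-1$ and $g/2+2$. Let $T$ be the base divisor of $|K_C-L|$. For $0\le T'\le T$ we have $h^0(L+T')=h^0(L)+\deg T'$. No line bundle on $C$ of degree at most $g/2+5$ has three independent sections. It follows that $\deg T\le2$ and that $L':=L+T$ has $h^0(L')\le2$.

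The line bundle $A:=K_C-L'$ has no base points, its degree is less than $2g$, and $h^0(A)\ge g/2-3$. It maps $C$ birationally onto its image. Indeed, otherwise the image would be a rational curve of degree at least $g/2-4$, covered at least $\gamma$ times. By a theorem of Castelnuovo (see \cite[\S4.b]{Gr1}), the multiplication map $V\otimes H^0(A)\to H^0(K_C+A)$ is onto for every base point free $A$ with $h^0(A)\ge4$ which defines a birational map.

We now argue with extension classes, in the manner of \cite{GL}. Push out $\cE$ along $L\to L'$ to get an extension $0\to L'\to\cE'\to K_C\to0$. Its class lies in $H^1(L'-K_C)=H^0(K_C+A)^*$. All sections of $K_C$ lift to $\cE'$, so this class annihilates the image of $V\otimes H^0(A)$, and is therefore zero. Thus $\cE\subset\cE'\cong K_C\oplus L'$, and $V\to H^0(\cE')$ is the graph of a linear map $\lambda\colon V\to H^0(L')$. This map is nonzero since $V$ generates $\cE$, and its rank is at most two. It therefore defines a morphism $\phi$ from $C$ to a line in $\PP$. For general $x\in C$, the line $\PP(\cE_x)$ is spanned by $x$ and $\phi(x)$. So $S=S_\phi$, which proves (i).

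If $S$ is not a cone, then $\lambda$ has rank two. Hence $\deg L'\ge\gamma$ and
\[
d=2g-2+\deg L'-\deg T\ \ge\ 2g-4+\gamma=\lfloor(5g-5)/2\rfloor .
\]
It remains to see that this value is attained. Take a pencil $|P|$ of degree $\gamma$ and two points $x_1,x_2\in C$ in different fibres of it. Let $\ell$ be the line through $x_1$ and $x_2$. Identify the target of the pencil with $\ell$ in such a way that the resulting map $\phi\colon C\to\ell$ fixes $x_1$ and $x_2$. The associated map $V\otimes\cO_C\to K_C\oplus P$ is generically onto, but not onto at $x_1$ and $x_2$. Its image therefore has degree at most $2g-4+\gamma$, and so has $S_\phi$.

Suppose that this $S_\phi$ is a cone, with vertex $v$. As it is not a plane, all its lines pass through $v$. If $v\notin\ell$, then $C$ lies in the plane spanned by $v$ and $\ell$. If $v\in\ell$, then $\phi(x)=v$ for general $x$. Both are absurd. So $S_\phi$ is not a cone, and (ii) follows.
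\end{proof}

\begin{remark}\label{genus}
The strongest condition on $g$ in the proof is that of Lemma \ref{secant} for $k=10^4$. So (i) and (ii) hold for $g\ge10^{29}$, a bound which we have not tried to optimize. Some condition beyond $g\ge10$ is needed. A general curve of genus $12$ has a plane model of degree $10$ with $24$ nodes, and so lies on a rational surface of degree at most $25$, whereas $\lfloor(5g-5)/2\rfloor=27$.
\end{remark}

The join of $C$ with the span of $n-1$ general points of $C$ has dimension $n$, and its degree is $2g-1-n$ when $g$ is large compared with $n$.

\begin{question}
For fixed $n\ge3$ and large $g$, is $2g-1-n$ the least degree of an irreducible $n$-dimensional variety containing a general canonical curve of genus $g$?
\end{question}

\end{document}
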